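# CNF formulas that need DNNFs of size $2^{(1-\varepsilon)n}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Bova, Capelli, Mengel and Slivovsky proved that some linear-size CNFs on $n$ variables need DNNFs of size $2^{cn}$, for a small constant $c>0$. We raise $c$ to $1-\varepsilon$ for every $\varepsilon>0$, which is optimal. The formulas remain monotone, of bounded width and occurrence, in prime implicate form, and constructible in polynomial time.

We also nearly determine the dependence on the clause width $k$. Some linear-size $k$-CNFs need DNNFs of size $2^{(1-O(\log\log k/k))n}$, while size $2^{(1-\Omega(1/k))n}$ always suffices. For conjunctions of $\mathrm{poly}(k)\cdot n$ constraints of arity $k$, we prove matching bounds $2^{(1-\Theta(\log k/k))n}$.

## 1. Introduction

A *DNNF* is a circuit of AND and OR gates over literals and constants, in which the subcircuits entering each AND gate have pairwise disjoint sets of variables. Its *size* is the number of gates plus wires. Except for one-gate circuits, this is within a factor of three of the wire count used in [1]. Let $\mathsf{DNNF}(f)$ be the least size of a DNNF for $f$. A $k$-CNF has at most $k$ literals per clause, and a *model* is a satisfying assignment. We write $\log$ for $\log_2$.

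### Previous results

Bova, Capelli, Mengel and Slivovsky [1], building on Razgon [2], showed that the monotone 2-CNFs of bounded-degree expanders have DNNF size $2^{\Omega(n)}$. The exponent given by their proof is below $0.01n$. They later derived such bounds from rectangle covers [3]. Amarilli, Capelli, Monet and Senellart [4] extended the result to $2^{\Omega(\text{treewidth})}$ for all monotone CNFs of bounded width and occurrence.

To my knowledge, the best previous bounds for CNFs of bounded width or polynomial size are of this form $2^{\Omega(n)}$, with a constant bounded away from 1. Counting the rectangles in a cover cannot go beyond $2^{n/2}$, because every function has a cover of that size under every partition of the variables. Nearly maximal bounds are known for monotone arithmetic circuits, by Gashkov and Sergeev [5], but their hard polynomials are not given by small CNFs.

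In the other direction, every $k$-CNF $F$ satisfies
$$\mathsf{DNNF}(F)=O\big(2^{\,n-n/(28k)}\big).\tag{1}$$
This is a standard consequence of Håstad's switching lemma (see [6, 7]). After a random restriction leaving $\lfloor n/(28k)\rfloor$ variables free, $F$ has decision-tree depth at least $s$ with probability at most $4^{-s}$. Averaging gives a decision tree, and hence a DNNF, of the stated size.

### New results

Below, $C$, $k_0$ and $a_0$ are absolute constants.

**Theorem 1.** For every $k\ge k_0$ and all sufficiently large $n$, there is a $k$-CNF $F$ with $n$ variables and at most $2^kn$ clauses such that
$$\mathsf{DNNF}(F)\ge 2^{\left(1-C\frac{\log\log k}{k}\right)n}.$$

By (1), the loss in the exponent is optimal up to a factor $O(\log\log k)$. Theorem 1 is nonconstructive. With a slightly larger loss, we get constructible monotone formulas and can let $k$ grow with $n$.

**Theorem 2.** For all $2\le k\le n$, there is a monotone $k$-CNF $F$ on $n$ variables, in prime implicate form, such that
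$$\mathsf{DNNF}(F)\ge 2^{\left(1-C\frac{\log k}{k}\right)n}.$$
Each variable occurs in $2^{O(k)}$ clauses. The clauses can be grouped into at most $k^{a_0}n$ constraints, each on at most $k$ variables. For fixed $k$, the formula is constructible in deterministic polynomial time.

For formulas that can be grouped in this way, the loss $\log k/k$ has the right order.

**Theorem 3.** For every $a\ge0$ there are $c_a>0$ and $k_a$ such that the following holds for $k_a\le k\le n$. If $f$ is a conjunction of at most $k^an$ arbitrary constraints, each on at most $k$ of the $n$ variables, then
$$\mathsf{DNNF}(f)\le O(n)\cdot 2^{\left(1-c_a\frac{\log k}{k}\right)n}.$$

Theorem 2 has the following immediate consequences.

* For every $\varepsilon>0$, some linear-size prime implicate formulas need DNNFs of size $2^{(1-\varepsilon)n}$. So do the negations of some linear-size DNFs. Thus the separations of [1] hold with the optimal exponent. By (1), the width must grow as $\varepsilon\to0$.
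* Taking $k=\lfloor\log n\rfloor$ gives polynomial-size monotone CNFs of DNNF size $2^{n-O(n\log\log n/\log n)}=2^{n-o(n)}$.

The lower bounds also apply to d-DNNFs, FBDDs and OBDDs, which translate into DNNFs with linear overhead.

## 2. A criterion that goes beyond $2^{n/2}$

A *rectangle of $f$* is a set $A\times B\subseteq f^{-1}(1)$, where $A\subseteq\{0,1\}^U$ and $B\subseteq\{0,1\}^W$ for some partition $[n]=U\sqcup W$. The partition need not be balanced. A *diagonal* is a subset of a rectangle of $f$ in which any two distinct points differ both on $U$ and on $W$.

The next lemma adapts the thin-set argument of [5]. It needs a hypothesis only on a chosen subset of the models, which is essential in both applications.

**Lemma 4.** Let $n\ge2$ and $K\ge1$. If $Z\subseteq f^{-1}(1)$ contains no diagonal with more than $K$ points, then
$$\mathsf{DNNF}(f)=\Omega\big(|Z|/(nK^3)\big).$$

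*Proof.* Assume $Z\neq\emptyset$ and take a DNNF of size $s$ for $f$. Propagate constants, using $x_1\vee\neg x_1$ if the result is the constant 1. Make every internal gate binary. Whenever a child of an OR gate lacks a variable $x_v$ of that gate, conjoin $x_v\vee\neg x_v$ on that wire. Do the same at the output for any missing variables. The resulting DNNF has $O(ns)$ gates, the children of each OR gate have the same variables, and the output has all $n$ variables.

For a gate $g$, let $V_g$ be its set of variables and $A_g\subseteq\{0,1\}^{V_g}$ its set of models. Put
$$B_g=\{b\in\{0,1\}^{[n]\setminus V_g}: A_g\times\{b\}\subseteq f^{-1}(1)\}.$$
There are sets $A_g^0,B_g^0$ of size at most $K$ such that every $(a,b)\in Z\cap(A_g\times B_g)$ has $a\in A_g^0$ or $b\in B_g^0$. We choose them as follows.

* For an input gate, take $A_g^0=A_g$ and $B_g^0=\emptyset$.
* For the output, take $A_g^0=\emptyset$ and let $B_g^0$ contain the empty assignment.
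* Otherwise, take the two projections of a maximal diagonal in $Z\cap(A_g\times B_g)$, with respect to the partition $V_g\sqcup([n]\setminus V_g)$.

Fix $x\in Z$. Call $g$ *live* if $x\in A_g\times B_g$, and *listed* if $x|_{V_g}\in A_g^0$. A live OR gate has a live child. By decomposability, both children of a live AND gate are live.

The output is live and unlisted, and all live inputs are listed. Hence some internal gate $g$ is live and unlisted while all its live children are listed. The part of $x$ outside $V_g$ then lies in $B_g^0$. Given $g$, the part inside $V_g$ has at most $2K$ possible values if $g$ is an OR gate, and at most $K^2$ if it is an AND gate. Each gate therefore accounts for at most $2K^3$ points of $Z$. ∎

## 3. Monotone formulas: proof of Theorem 2

Partition the variables into $N=\lceil n/\lfloor k/2\rfloor\rceil$ nonempty *cells* $V_1,\dots,V_N$ of size at most $k/2$. Then $2\le N\le4n/k$.

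### The graph

We use the following standard fact (see [8]). For every $N\ge 2$, one can construct in polynomial time an $N$-vertex graph of maximum degree $O(1)$ in which every set $P$ of at most $N/2$ vertices has $\Omega(|P|)$ neighbours outside $P$.

In this graph, for some $r=O(\log k)$, the radius-$r$ neighbourhood of any set of more than $N/k$ vertices has more than $N/2$ vertices. Join distinct vertices at distance at most $2r$. This gives a connected graph $\Gamma$ on $[N]$ with maximum degree at most $d=k^{O(1)}$. In $\Gamma$, any two disjoint sets of more than $N/k$ vertices each are joined by an edge.

### The gadget

Put $\delta=1/(16d^2k^2)$ and $K_0=\lceil8k/\delta\rceil=k^{O(1)}$. For each $\ell\le k$, there is a set $E_\ell\subseteq\{0,1\}^\ell$ of density at most $\delta$ that meets every product $A\times B$ with $|A|,|B|\ge K_0$, under every partition of the $\ell$ coordinates.

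To see this, include each point independently with probability $\delta/2$. The density exceeds $\delta$ with probability at most $1/2$. The probability of missing some $K_0\times K_0$ product is at most
$$2^k\,2^{kK_0}\,e^{-\delta K_0^2/2}\le 2^{2kK_0}e^{-4kK_0}<1/2.$$
For fixed $k$, exhaustive search finds these sets in constant time.

### The formula

Let $t_i=\lfloor|V_i|/2\rfloor$, and let $\Sigma_i$ be the set of assignments to $V_i$ with exactly $t_i$ zeros. Then $|\Sigma_i|\ge2^{|V_i|}/k$. For an edge $ij$ of $\Gamma$ with $i<j$, call a pair in $\Sigma_i\times\Sigma_j$ *forbidden* if it lies in $E_{|V_i|+|V_j|}$. The formula $F$ has two kinds of clauses:

1. for each cell $V_i$, all positive clauses on $t_i+1$ of its variables;
2. for each forbidden pair, the positive clause on the variables that the pair sets to zero.

Delete subsumed clauses. A monotone CNF without subsumed clauses is in prime implicate form. Each variable occurs at most $(d+1)2^k$ times. Grouping the clauses by cells and edges gives at most $(d+1)n$ constraints of arity at most $k$.

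Every model has at most $t=\sum_it_i$ zeros. Let $Z$ be the set of models with exactly $t$ zeros. These are precisely the points of $\prod_i\Sigma_i$ that contain no forbidden pair.

### $Z$ is large

On each edge, at most a $\delta k^2=1/(16d^2)$ fraction of the pairs are forbidden. Call $a\in\Sigma_i$ *bad* if, for some neighbour $j$, it forms a forbidden pair with more than a $1/(4d)$ fraction of $\Sigma_j$. By Markov's inequality and a union bound, at most a quarter of $\Sigma_i$ is bad.

Choose values that are not bad, one cell at a time. At each cell, the earlier choices exclude at most another quarter of $\Sigma_i$. Therefore
$$|Z|\ge\prod_i(|\Sigma_i|/2)\ge2^n(2k)^{-N}.$$

### Diagonals in $Z$ are small

Let $X\subseteq Z$ be a diagonal, with projections $A$ on $U$ and $B$ on $W$. Thus $|A|=|B|=|X|$.

If $(a,b),(a',b')\in X$, then $(a,b')$ and $(a',b)$ are models with $2t$ zeros in total. Both must have exactly $t$ zeros, so $A\times B\subseteq Z$. This use of extremal weight follows the lower-envelope idea of Jerrum and Snir [9].

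Let $P$ be the set of cells $i$ for which $A$ has at least $K_0$ distinct restrictions to $U\cap V_i$. Define $Q$ in the same way from $B$ and $W$. Suppose $i\in P$ and $j\in Q$ are equal or adjacent, and take an edge containing both. The projection of $A\times B$ to the two cells of this edge is a product whose sides both have size at least $K_0$. It therefore contains a forbidden pair, contradicting $A\times B\subseteq Z$.

So $P$ and $Q$ are disjoint, and no edge joins them. One of them, say $P$, has size at most $N/k$. Hence
$$|X|=|A|\le K_0^N\,2^{k|P|}\le(2K_0)^N.$$

Lemma 4 gives $\mathsf{DNNF}(F)=\Omega(2^nk^{-O(N)}/n)$. Both $N\log k$ and $\log n$ are $O(n\log k/k)$, which proves Theorem 2. ∎

## 4. Random formulas: proof of Theorem 1

By Theorem 3, no construction with $\mathrm{poly}(k)\cdot n$ constraints of arity $k$ can prove Theorem 1. We use a random $k$-CNF and apply Lemma 4 to its statistically typical models.

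Fix a sufficiently large $k$, and put
$$\lambda=\ln k,\qquad \nu=n/k,\qquad \kappa=60\ln\lambda,\qquad R=\lceil e^{\lambda^3}\rceil.$$
In this section, $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants. A term $o(1)$ tends to zero as $n\to\infty$ with $k$ fixed, uniformly over all sets considered. Entropy is measured in nats, and $|u|$ is the Hamming weight of $u$.

### 4.1 Typical models

Represent a clause by a pair $(J,\tau)\in[n]^k\times\{0,1\}^k$. A point $x$ violates it if $x_J=\tau$. Indices may repeat, so each pair is either a clause of width at most $k$ or a tautology.

Let $F$ contain each pair with an independent Poisson multiplicity of mean $\nu/n^k$. Clauses of $F$ are always counted with multiplicity. For a fixed family $\mathcal D$ of pairs, the number $N(\mathcal D)$ of clauses of $F$ in $\mathcal D$ is Poisson with mean
$$m(\mathcal D)=\nu\cdot\mathbb E_J\,\#\{\tau:(J,\tau)\in\mathcal D\},$$
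where $J$ is uniform in $[n]^k$. In particular, each point is a model with probability $e^{-\nu}$.

A *test at $x$* consists of vectors $u_1,\dots,u_t\in\{0,1\}^n$, with $0\le t\le5R^2$, and a family $\mathcal D$ such that membership of $(J,\tau)$ in $\mathcal D$ is a function of
$$\big(\tau\oplus x_J,\ (u_1)_J,\ \dots,\ (u_t)_J\big).$$
Vectors defined on a subset of $[n]$ are padded with zeros. The *cost* of the test is
$$\ell=2\nu+\sum_{i=1}^t(\nu+\lambda|u_i|).$$
Call $x$ *typical* if every test at $x$ satisfies the following two conditions.

* **(T1)** If $m(\mathcal D)\ge8\ell$, then $N(\mathcal D)>m(\mathcal D)/2$.
* **(T2)** If $r>0$ and $r\ln\dfrac r{e\,m(\mathcal D)}\ge\ell$, then $N(\mathcal D)<r$.

Both conditions hold trivially when $m(\mathcal D)=0$.

A Poisson variable $N$ of mean $m$ satisfies $\Pr[N\le m/2]\le e^{-m/8}$, and $\Pr[N\ge r]\le(em/r)^r$ for $r\ge m$. So for a given test, each condition fails with probability at most $e^{-\ell}$. For (T2), it suffices to consider the least admissible $r$.

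The number of choices for $t$ and the membership function depends only on $k$. Moreover,
$$\sum_{u\in\{0,1\}^n}e^{-\nu-\lambda|u|}=e^{-\nu}(1+1/k)^n\le1.$$
Hence a given point is atypical with probability at most $C_ke^{-2\nu}$, where $C_k$ depends only on $k$. By averaging, for large $n$ we can **fix** a formula $F$ whose set $Z$ of typical models satisfies
$$|Z|\ge2^{n-1}e^{-\nu}.$$
Apply (T2) at any point of $Z$, with $t=0$ and the family of all pairs. It shows that $F$ has fewer than $e^22^k\nu\le2^kn$ clauses.

**Proposition 5.** Every diagonal in $Z$ has fewer than $e^{(\kappa+1)\nu}$ points.

With Lemma 4, this gives $\mathsf{DNNF}(F)=\Omega(2^ne^{-(3\kappa+4)\nu}/n)$, and Theorem 1 follows.

To prove the proposition, suppose that $X_0\subseteq Z$ is a diagonal for a partition $U\sqcup W$, with $|X_0|\ge e^{(\kappa+1)\nu}$. From now on $F$ is fixed. All randomness comes from sampling points and index tuples.

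### 4.2 Making the coordinates almost independent

We use a form of correlation rounding, also known as pinning [10, 11]. For a nonempty set $X$, let $\Phi(X)=\frac1n\sum_vH(x_v)\in[0,1]$, where $x$ is uniform in $X$. Choose a nonempty $X\subseteq X_0$ minimizing
$$\Phi(X)+n^{-1/2}\ln(|X_0|/|X|).$$
Comparison with $X_0$ gives $|X|\ge e^{-\sqrt n}|X_0|$. A *sample* will mean an independent uniform point of $X$.

Let $J$ be a tuple of at most $k$ indices. Compare $X$ with its nonempty subsets $\{x\in X:x_J=\tau\}$, and average according to their sizes. This bounds the average mutual information:
$$\frac1n\sum_vI(x_v;x_J)\le n^{-1/2}H(x_J)\le k/\sqrt n.$$
By the chain rule, for uniform $J\in[n]^k$, the expected relative entropy of $x_J$ from the product of its marginals is at most $k^2/\sqrt n$.

Let $x^*$ be the coordinatewise majority of $X$, with ties broken arbitrarily. Put $q_v=\Pr[x_v\ne x^*_v]\le1/2$, and
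$$\Lambda_U=\frac1\nu\sum_{v\in U}2q_v(1-q_v),\qquad \Lambda_W=\frac1\nu\sum_{v\in W}2q_v(1-q_v).$$
Pinsker's inequality gives two facts.

* **(I1)** Draw a uniform $J$ and a number of samples bounded in terms of $k$. The joint law of $J$ and the samples' values on $J$ is within $o(1)$, in total variation, of the *independent model*. In that model, given $J$, all these bits are independent with the correct marginals.
* **(I2)** With probability $1-o(1)$, two samples have distance $(\Lambda_U+o(1))\nu$ on $U$ and $(\Lambda_W+o(1))\nu$ on $W$.

For (I2), the indicators of disagreement at two coordinates have absolute covariance $o(1)$, on average over all pairs of coordinates. Each distance therefore has variance $o(n^2)$, and Chebyshev's inequality applies.

Write $\mathbb E^*$ for expectation in the independent model. By symmetry, assume $\Lambda:=\Lambda_W\ge\Lambda_U$.

Let $S_U=\{v\in U:q_v\ge k^{-2}\}$, and define $S_W$ likewise. The coordinates with $q_v<k^{-2}$ have total entropy at most $\nu/2$. Since $X$ is a diagonal,
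$$H(x_U)=H(x_W)=\ln|X|\ge(\kappa+1/2)\nu.$$
Subadditivity of entropy now gives
$$\sum_{v\in S_U}H(x_v)\ge\kappa\nu,\qquad\sum_{v\in S_W}H(x_v)\ge\kappa\nu.\tag{2}$$
In particular, $|S_U|\ge\kappa\nu$.

### 4.3 Three estimates

Put $h=\lfloor k/2\rfloor$.

**Grids.** For $t\le R$, take $2t$ samples. Let $a_1,\dots,a_t$ be the $U$-parts of the first $t$, and $b_1,\dots,b_t$ the $W$-parts of the others. Let $\mathcal G$ be the family of pairs violated by some point $(a_i,b_j)$. All these points are models, so $N(\mathcal G)=0$.

For every $x\in X$, the family $\mathcal G$ is a test at $x$, with vectors $a_i\oplus x_U$ and $b_j\oplus x_W$. If this test has cost $\ell$, then (T1) implies
$$m(\mathcal G)<8\ell.\tag{3}$$
We also always have $m(\mathcal G)\le t^2\nu$.

Let $\alpha$ count the distinct patterns of the $a_i$ on those of the first $h$ entries of $J$ that lie in $U$. Let $\beta$ count the distinct patterns of the $b_j$ on those of the next $h$ entries that lie in $W$. The points $(a_i,b_j)$ have at least $\alpha\beta$ patterns on $J$. In the independent model, $\alpha$ and $\beta$ are independent. Averaging over the samples and using (I1), we obtain
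$$\mathbb E\,m(\mathcal G)\ge\nu\big(\mathbb E^*\alpha\cdot\mathbb E^*\beta-o(1)\big).\tag{4}$$

**Counting short patterns.** Suppose $S\subseteq[n]$ has size $\sigma\nu$, with $\sigma\le6\lambda+1$. Among $r$ independent uniform indices, where $h\le r\le k$, let $j$ be the number that lie in $S$. Then
$$\mathbb E\big[2^j\,\mathbf 1_{j\le30\lambda}\big]\ge e^{\sigma/3}-1.\tag{5}$$
Indeed, $\mathbb E\,2^j=(1+\sigma/k)^r\ge e^{\sigma/3}$. The omitted part is at most $2^{-30\lambda}\,\mathbb E\,4^j\le2^{-30\lambda}e^{3\sigma}\le1$.

**Seeing short patterns.** In the independent model, a sample shows any given pattern on at most $30\lambda$ entries from $S_U$ with probability at least $e^{-60\lambda^2}$. Put $\theta=\frac12e^{-60\lambda^2}$. Since $R\theta\ge k$,
$$(1-\theta)^R\le2^{-k}.\tag{6}$$

We now derive a contradiction in each of three cases.

### 4.4 Case 1: $\Lambda\le\lambda^4$

Use a grid with $t=\lceil\lambda^8\rceil$. In the independent model, consider the pattern of $a_1$ on those of the first $h$ entries of $J$ that lie in $S_U$. Write its probability, given $J$, as $e^{-Y}$.

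The variable $Y$ is a sum of $h$ independent terms in $[0,2\lambda]$. By (2), $\mathbb E^*Y\ge h\kappa/k\ge20\ln\lambda$. Hence
$$\mathbb E^*Y^2\le(\mathbb E^*Y)^2+2\lambda\,\mathbb E^*Y\le3\lambda(\mathbb E^*Y)^2.$$
By the Paley–Zygmund inequality, $Y\ge10\ln\lambda$ with probability at least $1/(12\lambda)$. In that event the pattern has probability at most $1/t$. With conditional probability at least $(1-1/t)^{t-1}\ge1/e$, no other $a_i$ shows it.

The same holds for each $a_i$, so $\mathbb E^*\alpha=\Omega(t/\lambda)$. Likewise $\mathbb E^*\beta=\Omega(t/\lambda)$. By (4),
$$\mathbb E\,m(\mathcal G)=\Omega(t^2\lambda^{-2}\nu)=\Omega(t\lambda^6\nu).$$

Now let $x$ be one more sample. By (I2), with probability $1-o(1)$ all $2t$ vectors of the test at $x$ have weight at most $2\lambda^4\nu$. The cost is then $O(t\lambda^5\nu)$. By (3) and the bound $m(\mathcal G)\le t^2\nu$, we get $\mathbb E\,m(\mathcal G)=O(t\lambda^5\nu)$. This is a contradiction for large $k$.

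### 4.5 Case 2: $\Lambda>\lambda^4$ and $|S_U|\ge6\lambda\nu$

Use a grid with $t=R$, and choose $S\subseteq S_U$ of size $\lceil6\lambda\nu\rceil$. Work in the independent model.

Suppose that $j\le30\lambda$ of the first $h$ entries of $J$ lie in $S$. By (6), each of the $2^j$ patterns on these entries appears among the $a_i$ with probability at least $1/2$. So (5) gives $\mathbb E^*\alpha\ge(k^2-1)/2$.

Any two of $b_1,\dots,b_R$ have the same pattern on the next $h$ entries with probability $(1-\Lambda/k)^h\le e^{-\lambda^4/3}$. As $R^2e^{-\lambda^4/3}\le1/2$, we get $\mathbb E^*\beta\ge R/2$.

By (4), $\mathbb E\,m(\mathcal G)=\Omega(Rk^2\nu)$. But any test with $2R$ vectors costs $O(R\lambda n)=O(R\lambda k\nu)$. This contradicts (3).

### 4.6 Case 3: $\Lambda>\lambda^4$ and $|S_U|<6\lambda\nu$

Write $S=S_U$. For $x\in X$, obtain $\hat x$ by replacing the coordinates of $x$ in $U\setminus S$ with those of $x^*$. A sample satisfies $\mathbb E|x\oplus\hat x|\le n/k^2$, so
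$$\Pr\big[\,|x\oplus\hat x|\le\nu\,\big]\ge1-1/k.\tag{7}$$

Say that $x$ *activates* $(J,\tau)$ if at most $30\lambda$ entries of $J$ lie in $S$, and $\tau$ agrees with $\hat x_J$ at every entry outside $S$. For a clause $D$ of $F$, let $p_D$ be the probability that a sample activates it. We derive incompatible bounds on $\sum_{D\in F}p_D$.

**(a) Most samples activate many clauses.** Suppose $x\in X$ satisfies $|x\oplus\hat x|\le\nu$. The pairs it activates form a test at $x$, with vectors $\mathbf 1_S$ and $x\oplus\hat x$ and cost $O(\lambda^2\nu)$. By (5) and $|S|\ge\kappa\nu$, the mean of this family is at least $(\lambda^{20}-1)\nu$. Now (T1) and (7) give
$$\sum_{D\in F}p_D=\Omega(\lambda^{20}\nu).\tag{8}$$

**(b) At most $R^2\nu$ clauses of $F$ have $p_D>0$.** Let $a_1,\dots,a_R$ be the $U$-parts of $R$ samples. Let $\mathcal D$ consist of the pairs $(J,\tau)$ such that:

* at most $30\lambda$ entries of $J$ lie in $S$;
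* $\tau$ agrees with $x^*$ on the entries in $U\setminus S$;
* no $a_i$ agrees with $\tau$ on all entries in $U$.

Every clause of $F$ activated by some $x'\in X$ belongs to $\mathcal D$. The first two conditions follow from activation. If the third failed for $a_i$, the model $(a_i,x'_W)$ would violate the clause.

Consider a pair satisfying the first two conditions. In the independent model, each $a_i$ agrees with it on all entries in $U$ with probability at least $e^{-60\lambda^2}(1-k^{-2})^k\ge\theta$. By (I1) and (6),
$$\mathbb E\,m(\mathcal D)\le\nu2^k(2^{-k}+o(1))\le2\nu.$$
Fix samples with $m(\mathcal D)\le2\nu$. For any $x\in X$, the family $\mathcal D$ is a test at $x$ with vectors $\mathbf 1_U$, $\mathbf 1_S$, $x\oplus x^*$ and $a_i\oplus x_U$. Its cost is $\ell=O(R\lambda k\nu)$. Applying (T2) with $r=\max(\ell,2e^2\nu)$ gives $N(\mathcal D)<r\le R^2\nu$.

**(c) Few clauses are activated often.** For an integer $1\le t\le2R^2$, let $M_t$ count the clauses of $F$ with $p_D\ge1/t$. We show that
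$$M_t=O(t\lambda\nu).\tag{9}$$

Take samples $x^1,\dots,x^{2t}$. Each of these $M_t$ clauses is activated both by one of the first $t$ samples and by one of the last $t$ with probability at least $(1-1/e)^2>0.39$. Together with (I2) and (7), this lets us fix samples such that:

* at least $M_t/3$ clauses of $F$ are activated by two or more of them;
* all their pairwise distances on $W$ lie in $[\Lambda\nu/2,\,2\Lambda\nu]$;
* $|x^1\oplus\hat x^1|\le\nu$.

Let $\mathcal D$ now be the family of all pairs activated by two or more of these samples. It is a test at $x^1$, with vectors $\mathbf 1_S$, $x^1\oplus\hat x^1$ and $(x^i\oplus x^1)_W$. There are $2t+2\le5R^2$ vectors, and the cost satisfies $\ell\le C_1t\Lambda\lambda\nu$ for an absolute constant $C_1\ge1$.

To bound $m(\mathcal D)$, consider a pair $(J,\tau)$ activated by two given samples. An entry of $J$ in $S$ allows two values for its bit of $\tau$. An entry in $W$ at which the two samples differ allows none. Every other entry allows one. Therefore
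$$m(\mathcal D)\le4t^2\nu\Big(1+\frac{6\lambda}k-\frac\Lambda{2k}\Big)^k\le16R^4\nu\,e^{6\lambda-\Lambda/2}\le\nu\,e^{-1-\Lambda/3}.$$
The last step uses $\Lambda>\lambda^4$ and $\ln R=O(\lambda^3)$.

For $r=3C_1t\lambda\nu$, we get $r\ln(r/(e\,m(\mathcal D)))\ge r\Lambda/3\ge\ell$. By (T2), $M_t/3\le N(\mathcal D)<r$. This proves (9).

**(d) Summing up.** By (b), the clauses with $p_D<R^{-2}$ contribute at most $\nu$ to $\sum_Dp_D$. Every other clause satisfies $1/t\le p_D\le2/t$ for some power of two $t\le2R^2$. There are $O(\lambda^3)$ such powers. By (9), each contributes at most $2M_t/t=O(\lambda\nu)$. Thus
$$\sum_{D\in F}p_D=O(\lambda^4\nu),$$
contradicting (8). This proves Proposition 5 and Theorem 1. ∎

## 5. The upper bound: proof of Theorem 3

We branch on all variables outside a small set $S$. We then cover the resulting subfunctions with sets from one small shared library. Sharing subcircuits in this way goes back to Shannon and Lupanov. The covering step is related to density-restoring partitions [12] and to the point-list decomposition of Li and Zhong [13].

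Let $k$ be large in terms of $a$, and put
$$b=\Big\lfloor\frac{\log k}{20}\Big\rfloor,\qquad\theta=2^{-10b}\ge k^{-1/2},\qquad\gamma=\frac{2^{-20(a+3)}}e,\qquad p=\frac{\gamma b}k.$$

### Choosing $S$

Select each variable independently with probability $p$. A given constraint contains more than $b$ selected variables with probability at most
$$\binom k{b+1}p^{b+1}\le(e\gamma)^{b+1}\le k^{-a-3}.$$
Deselect all variables of such constraints. In expectation this removes at most $n/k^2\le pn/2$ variables. So there is a set $S$ of size $m=\lceil pn/2\rceil$ that meets every constraint in at most $b$ variables. For large $k$, we have $m\le pn\le n/8$ and $m/\theta\le nk^{-1/3}$.

For each constraint meeting $S$, take all clauses whose variables are exactly its variables in $S$. These form a pool $\mathcal P$ of at most $k^{a+1}n$ clauses of width at most $b$.

Let $y$ be an assignment outside $S$ for which the subfunction $f_y$ is satisfiable. Then $f_y$ is the conjunction of the set $\mathcal P_y$ of pool clauses that it implies.

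### The library

Let $\rho$ be a partial assignment to $S$, fixing $|\rho|$ variables, and let $\mathcal C\subseteq\mathcal P$. Write $\mathrm{Sol}(\rho,\mathcal C)$ for the set of points of $\{0,1\}^S$ that extend $\rho$ and satisfy $\mathcal C$.

When this set is nonempty, define $G(\rho,\mathcal C)$ to be the set of $z\in\{0,1\}^S$ with the following property: for every $J\subseteq S$ with $|J|\le b$, at least a $\theta$ fraction of $\mathrm{Sol}(\rho,\mathcal C)$ agrees with $z$ on $J$.

The library consists of the sets $G(\rho,\mathcal C)$ with $|\rho|\le m/10$ and $|\mathcal C|\le m/\theta$. The number of choices for $\rho$ is at most
$$\sum_{i\le m/10}\binom mi2^i\le2^{0.6m}.$$
The number of choices for $\mathcal C$ is at most $(ek^{a+2})^{nk^{-1/3}}\le2^{n/4}$. Writing every library set as a DNF therefore takes total size $O(n2^{1.6m+n/4})=O(n2^{n/2})$.

### Covering the subfunctions

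We claim that the models of each satisfiable $f_y$ form a union of at most $2^{0.6m}$ library sets. Define
$$\Psi(\rho,\mathcal C)=\log|\mathrm{Sol}(\rho,\mathcal C)|+10|\rho|+\theta|\mathcal C|.$$
For each $\rho$ that extends to a model of $f_y$, fix a set $\mathcal C_\rho\subseteq\mathcal P_y$ minimizing $\Psi(\rho,\cdot)$.

Given a model $z$ of $f_y$, choose a restriction $\rho$ of $z$ that minimizes $\Psi(\rho,\mathcal C_\rho)$. The pair $(\rho,\mathcal C_\rho)$ then minimizes $\Psi$ over all restrictions of $z$ and all subsets of $\mathcal P_y$. We make three comparisons.

1. Comparing with $(\emptyset,\emptyset)$ gives $\Psi(\rho,\mathcal C_\rho)\le m$. Hence $G(\rho,\mathcal C_\rho)$ is in the library.
2. Compare with the extension of $\rho$ by $z_J$, where $|J|\le b$. This shows that at least a $2^{-10|J|}\ge\theta$ fraction of $\mathrm{Sol}(\rho,\mathcal C_\rho)$ agrees with $z$ on $J$. Hence $z\in G(\rho,\mathcal C_\rho)$.
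3. Compare with the addition of a clause of $\mathcal P_y$ to $\mathcal C_\rho$. This shows that at most a $1-2^{-\theta}<\theta$ fraction of $\mathrm{Sol}(\rho,\mathcal C_\rho)$ violates that clause. The clause has width at most $b$, so no point of $G(\rho,\mathcal C_\rho)$ violates it. Hence $G(\rho,\mathcal C_\rho)\subseteq f_y^{-1}(1)$.

For fixed $y$, the set $G(\rho,\mathcal C_\rho)$ depends only on $\rho$. This proves the claim.

### The circuit

For each $y$ and each library set used for $f_y$, form the AND of the literals specifying $y$ and the shared DNF for that set. This gate is decomposable. The OR of these at most $2^{n-0.4m}$ gates computes $f$.

The total size is $O(n2^{n-0.4m})$. Since $m\ge\gamma bn/(2k)$, and $\gamma$ depends only on $a$, Theorem 3 follows. ∎

## 6. What remains open

For general $k$-CNFs, the optimal loss in the exponent lies between $\Omega(1/k)$ and $O(\log\log k/k)$. I do not know its exact order. Nor do I know whether monotone or efficiently constructible formulas can attain the bound of Theorem 1.
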